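# A Short Proof of the DoF Inner Bound for the $K$-user MIMO Interference Channel With Delayed CSIT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torrellas, Agustin and Vidal gave an inner bound on the degrees of freedom (DoF) of the $K$-user multiple-input multiple-output (MIMO) interference channel with delayed channel state information at the transmitters (CSIT). This work proves that bound, for every number of users and every antenna setting, by a short self-contained argument. One rank lemma, obtained by differentiating with respect to a channel coefficient and permuting the time slots, turns decodability into a dimension count. No receiving filters are constructed and no optimization problems are solved. The terms of the bound that contain binomial coefficients are shown to follow from a scheme that serves the users in pairs.

**Index Terms:** Delayed CSIT, interference channel, MIMO, degrees of freedom, retrospective interference alignment.

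## I. Introduction

The degrees of freedom of a network measure how fast its capacity grows with the logarithm of the signal-to-noise ratio. Maddah-Ali and Tse [1] showed that outdated channel knowledge increases the DoF of a broadcast channel, because the transmitter can rebuild what the receivers have overheard. In the interference channel (IC) this is harder, since a transmitter can rebuild only its own contribution.

For three single-antenna users, Maleki et al. [2] reached $9/8$ sum DoF by retrospective interference alignment (RIA). Maggi and Cottatellucci [3] extended the method to more users. Abdoli et al. [4] reached $36/31$ with a three-phase scheme, later named the precoding, scheduling, redundancy (PSR) scheme. With $K$ antennas per transmitter and one per receiver, $2K/(K+1)$ was obtained in [5].

Torrellas, Agustin and Vidal [6] carried these schemes over to $M$ transmit and $N$ receive antennas. Their main theorem [6, Theorem 3], which incorporates their 3-user bound [6, Theorem 2], is a piecewise inner bound in $\rho=M/N$. Its derivation uses three schemes: RIA, TDMA groups (TG) and PSR. Each has its own signal space analysis and parameter optimization. Independence of the collected equations is largely attributed to the genericity of the channels [6, Section II-B].

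Later work pursued larger values. Hao and Clerckx [7], [8] gave $K$-phase schemes for $M\ge N$. Buzuverov et al. improved the 3-user bound for $3/4<\rho<1$ [9] and for $1<\rho<2$ [10]. Castanheira et al. [11] showed that the sum DoF are unbounded in $K$. The aim here is instead a short and complete proof of the whole bound of [6].

### A. Contributions

- One rank lemma (Lemma 1) gives the linear independence needed in the space-time schemes. It holds for any transmission load up to $\rho$, so the sloped and flat pieces of the bound are proved together.
- The TG scheme with groups of $L\ge3$ users requires $\binom{K-1}{L-1}$ intersection subspaces per user to supply independent equations. It is replaced by a scheme on just $L$ users, with one subspace per transmitted block.
- The last two phases of that scheme also complete the PSR scheme. The four PSR regimes and the Fourier–Motzkin elimination of [6] are then unnecessary.

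Several ingredients are inherited. The schemes of Sections V, VI-C and VII follow [2], [3], [5] and [4], in the MIMO form proposed in [6]. Counting the cost of higher-order symbols comes from [1], [4]. The case $L=3$, $r=2$ of Section VI-B is essentially a scheme of [7]. The differentiation in Lemma 1 is a form of the classical perturbation argument for matrices of maximal rank [12]; related rank problems are treated with matroids in [13], [14]. No new DoF record is claimed.

The channel model is the i.i.d. fading model of the main theorem. The delay study and the separate statement on constant channels [6, Theorem 4] are not treated.

### B. Organization

Section II gives the model. Section III states the bound and reduces it to four formulas. Section IV proves the decoding rules, and Sections V–VII derive the four formulas from them.

### C. Notation

Vectors and matrices are bold, and sets and subspaces are calligraphic. The operator $\mathsf{stack}$ places matrices one above another, and $u^+=\max(u,0)$.

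## II. System Model

There are $K\ge3$ users. Transmitter $\mathrm{TX}_i$ has $M$ antennas and a message for receiver $\mathrm{RX}_i$, which has $N$ antennas. In slot $t$, the link $(j,i)$ from $\mathrm{TX}_i$ to $\mathrm{RX}_j$ is a matrix $\mathbf H_{j,i}(t)\in\mathbb C^{N\times M}$. All channel entries and noise samples are i.i.d. $\mathcal{CN}(0,1)$, and the transmit power is $\gamma$. Transmitters know the channels of past slots, and receivers know all channels.

### A. Signal Model

Each phase of a scheme consists of rounds. In a round of $S$ slots, each transmitter $i$ in an active set $\mathcal A$ sends a vector $\mathbf x_i$ of $m$ symbols. Its input in slot $t$ is $\mathbf V_i(t)\mathbf x_i$, where the $M\times m$ precoders have i.i.d. Gaussian entries and are disclosed in advance. Without noise, $\mathrm{RX}_j$ obtains $n=NS$ observations

$$
\mathbf y_j=\sum_{i\in\mathcal A}\mathbf G_{j,i}\mathbf x_i,\qquad
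\mathbf G_{j,i}=\mathsf{stack}\big(\mathbf H_{j,i}(1)\mathbf V_i(1),\dots,\mathbf H_{j,i}(S)\mathbf V_i(S)\big).
$$

The *cost* of the round is $n$ and its *load* is $m/n$. The load is always at most $\rho$, that is, $m\le MS$.

All loads below are rational. By scaling $S$ and repeating rounds, all symbol counts can therefore be made integral and matched between phases. As in [6], at most three phases are used.

### B. Degrees of freedom

As usual, it suffices that each receiver almost surely recovers its $b$ data symbols linearly in the absence of noise. To see this, scale the inputs of each round by a common factor, proportional to $\sqrt\gamma$ and computed from past channels, to meet the power constraint. The decoder then returns the data in Gaussian noise of covariance $\mathbf Q/\gamma$, where $\mathbf Q$ is almost surely finite and does not depend on $\gamma$. Coding over repetitions achieves $\mathbb E\log\det(\mathbf I+\gamma\mathbf Q^{-1})$, which is at least $(b-o(1))\log\gamma$ by Fatou's lemma.

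### C. Time-sharing

Suppose a scheme has total cost $\kappa$ per data symbol. Rotating the roles of the $K$ users gives each of them

$$
d=\frac1{K\kappa}
$$

DoF, normalized by $N$ as in [6].

## III. Main Results

The statements to be proved are the following.

**Theorem 1 (DoF inner bound for 3 users [6, Theorem 2]).** *For $K=3$, the normalized DoF per user*

$$
\Gamma(\rho)=\begin{cases}
\rho^3/(2-\rho), & 1/2<\rho\le\rho_1,\\
2\rho^2/(5\rho^2-10\rho+8), & \rho_1<\rho\le\rho_2,\\
6\rho/(3\rho+10), & \rho_2<\rho<4/5,\\
12/31, & \rho\ge4/5
\end{cases}
$$

*are achievable, where $\rho_2=(5-\sqrt7)/3\approx0.7847$ and*

$$
\rho_1=\tfrac1{15}\Big(10+5^{2/3}\big(\sqrt[3]{6\sqrt6+4}-\sqrt[3]{6\sqrt6-4}\big)\Big)\approx0.7545 .
$$

**Theorem 2 (DoF inner bound for $K$ users [6, Theorem 3]).** *Let $\alpha_\epsilon=\binom{K-1}{\epsilon-1}$ and*

$$
\rho_A(\lambda)=\frac{\lambda}{\lambda^2-\lambda-1},\quad
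\rho_B(\epsilon)=\frac{1+(\epsilon-1)\alpha_\epsilon}{1+(\epsilon-2)\alpha_\epsilon},\quad
\rho_x=\sqrt{249}-15,\quad \rho_y=\frac{36(K-1)}{31K-36}.
$$

*The following normalized DoF per user are achievable.*

| Row | $d$ | Range of $\rho$ |
|---|---|---|
| 1 | $\dfrac{\rho}{\rho+1}$ | $(1/K,\rho_A(K))$ |
| 2 | $\dfrac1K\max\left(\dfrac{\lambda^2}{\lambda^2-1},\dfrac{(\lambda-1)\rho}{\rho+1}\right)$ | $[\rho_A(\lambda),\rho_A(\lambda-1)]$, $\lambda=4,\dots,K$ |
| 3 | $\dfrac9{8K}$ | $(3/5,\rho_x]$ |
| 4 | $\dfrac3K\Gamma(\rho)$ | $(\rho_x,\rho_y]$ |
| 5 | $\dfrac{\rho}{\rho+K-1}$ | $(\rho_y,\rho_B(K))$ |
| 6 | $\max\left(\dfrac{1+(\epsilon-1)\alpha_\epsilon}{K+(\epsilon-1)^2\binom K\epsilon},\dfrac{\epsilon-1}K\dfrac{\rho}{\rho+\epsilon-2}\right)$ | $[\rho_B(\epsilon),\rho_B(\epsilon-1)]$, $\epsilon=3,\dots,K$ |
| 7 | $\dfrac2{K+1}$ | $(K,\infty)$ |

Both follow from the next theorem.

**Theorem 3 (DoF as a function of the load).** *Let $r\le\rho$ be rational. The following values of $Kd$ are achievable.*

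| Case | $Kd$ | Conditions |
|---|---|---|
| (a) | $\dfrac{Lr}{r+1}$ | $3\le L\le K$ and $\dfrac1L\le r\le\rho_A(L)$ |
| (b) | $\dfrac{Lr}{r+L-1}$ | $3\le L\le K$ and $1\le r\le\dfrac{L-1}{L-2}$ |
| (c) | $\dfrac{2r}{r+1}$ | $r=\min(\rho,K)\ge1$ |
| (d) | $\dfrac{9r}{4r+3}$ | $\dfrac34\le r\le\dfrac45$ |

*Proof:* See Section V for (a), Section VI for (b) and (c), and Section VII for (d). ∎

*Proof of Theorem 1:* Case (a) with $L=3$ and $r=\min(\rho,3/5)$ gives $d\ge1/3$, and $d=3/8$ once $\rho\ge3/5$. The increasing function $\rho^3/(2-\rho)$ is below $1/3$ at $3/5$ and below $3/8$ at $0.76$. This covers the first line.

For $\rho_1<\rho\le4/5$, case (d) gives $d=3\rho/(4\rho+3)$. This dominates the second line when $7\rho^2-36\rho+24\ge0$, which holds for $\rho\le0.785$. It dominates the third line when $\rho\le4/5$. The fourth line is case (d) with $r=4/5$. ∎

*Proof of Theorem 2:* Rows 1 and 3 are case (a) with $(L,r)=(K,\rho)$ and $(3,3/5)$. The two terms of row 2 are case (a) with $(\lambda,\rho_A(\lambda))$ and $(\lambda-1,\rho)$. Both choices are allowed because $\rho_A(\lambda)>1/(\lambda-1)$. Row 4 is Theorem 1 with time-sharing.

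For the other rows, note that $\rho_y>1$, that $\rho_B(2)=K$, and that $1<\rho_B(\epsilon)<\frac{\epsilon-1}{\epsilon-2}$ for $\epsilon\ge3$. Row 5 is case (b) with $(K,\rho)$, and row 7 is case (c). The second term of row 6 is case (b) with $(\epsilon-1,\rho)$, or case (c) if $\epsilon=3$. The first term is case (b) with $(\epsilon,\rho_B(\epsilon))$, since $K\alpha_\epsilon=\epsilon\binom K\epsilon$ gives

$$
\frac\epsilon K\,\frac{\rho_B(\epsilon)}{\rho_B(\epsilon)+\epsilon-1}
=\frac\epsilon K\,\frac{1+(\epsilon-1)\alpha_\epsilon}{\epsilon+(\epsilon-1)^2\alpha_\epsilon}
=\frac{1+(\epsilon-1)\alpha_\epsilon}{K+(\epsilon-1)^2\binom K\epsilon}.\qquad∎
$$

## IV. Linear Decodability

### A. The rank lemma

Fix one round. Regard its channel and precoder entries as indeterminates, and let $\mathbb F$ be the field of complex rational functions in them. All subspaces below are over $\mathbb F$. An identity over $\mathbb F$ holds almost surely for the actual values, because its denominators are almost surely nonzero.

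A permutation $\pi$ of the slots acts on $\mathbb F$ by replacing each variable of slot $t$ with the corresponding variable of slot $\pi(t)$. It acts on $\mathbb F^m$ entrywise. On $\mathbb F^n$ it acts entrywise and also moves the $N$ entries of slot $t$ to slot $\pi(t)$. Thus $\pi(\mathbf G_{j,i}\mathbf x)=\mathbf G_{j,i}\,\pi(\mathbf x)$. Call a subspace

- *symmetric* if every $\pi$ maps it into itself;
- *free of the link $(j,i)$* if it has a basis involving no entry of any $\mathbf H_{j,i}(t)$.

Both properties are preserved by sums and intersections. They are also preserved by images and preimages under $\mathbf G_{k,l}$, provided $(k,l)\ne(j,i)$ in the case of freeness. A subspace of $\mathbb F^m$ spanned by standard basis vectors has both properties. Hence a subspace of $\mathbb F^m$ can be *enlarged* to any higher dimension, by adjoining standard basis vectors, without losing either property.

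**Lemma 1.** *If $\mathcal X\subseteq\mathbb F^m$ and $\mathcal Y\subseteq\mathbb F^n$ are symmetric and free of $(j,i)$, then*

$$
\dim(\mathcal Y+\mathbf G_{j,i}\mathcal X)=\min(n,\ \dim\mathcal Y+\dim\mathcal X).
$$

*Proof:* Write $\mathbf G=\mathbf G_{j,i}$ and $\mathcal W=\mathcal Y+\mathbf G\mathcal X$. Suppose $\dim\mathcal W<\dim\mathcal Y+\dim\mathcal X$. Then $\mathbf G\mathbf x\in\mathcal Y$ for some nonzero $\mathbf x\in\mathcal X$. The stacked precoder is injective because $m\le MS$. So for some slot $t$, the vector $\mathbf V_i(t)\mathbf x$ has a nonzero entry $w$, say in position $v$.

For $1\le u\le N$, let $\partial$ be the derivative with respect to the $(u,v)$ entry of $\mathbf H_{j,i}(t)$. Both $\mathcal X$ and $\mathcal Y$ are closed under $\partial$, since they have bases with zero derivative. If $\mathbf e_{t,u}$ is the standard basis vector of slot $t$ and antenna $u$, then

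$$
w\,\mathbf e_{t,u}=(\partial\mathbf G)\mathbf x=\partial(\mathbf G\mathbf x)-\mathbf G\,\partial\mathbf x\in\mathcal W .
$$

So $\mathcal W$ contains all standard basis vectors of slot $t$. Being symmetric, it contains those of every slot, and $\mathcal W=\mathbb F^n$. ∎

### B. Decoding rules

For $i\in\mathcal A$ and $k\ne i$, let $\mathcal Z_{k,i}\subseteq\mathbb F^m$ consist of the components $\mathbf x_i$ of the solutions of

$$
\sum_{l\in\mathcal A\setminus\{k\}}\mathbf G_{k,l}\mathbf x_l=\mathbf 0. \tag{1}
$$

This is the preimage under $\mathbf G_{k,i}$ of $\sum_{l\in\mathcal A\setminus\{i,k\}}\mathbf G_{k,l}\mathbb F^m$. It is therefore symmetric, and free of all links except the cross links into $\mathrm{RX}_k$. Lemma 1, applied to one transmitter at a time, shows that the system (1) has full rank. Hence

$$
\dim\mathcal Z_{k,i}\le\big(|\mathcal A\setminus\{k\}|\,m-n\big)^+. \tag{2}
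$$

Given a subspace $\mathcal X_i\subseteq\mathbb F^m$, choose a matrix $\mathbf C_i$ of full row rank with kernel $\mathcal X_i$. The entries of $\mathbf C_i\mathbf x_i$ are called the *checks* of $\mathcal X_i$. Their number is $\operatorname{codim}\mathcal X_i$, and $\mathrm{TX}_i$ can compute them once the round is over.

**Lemma 2.** *Let $\mathcal X_i$, $i\in\mathcal A$, be symmetric subspaces with $p$ checks in total. Almost surely, the following linear recoveries are possible.*

1. *(Overhearing.) If $j\notin\mathcal A$ and $\mathcal X_i\supseteq\mathcal Z_{j,i}$, then $\mathbf y_j$ determines the checks of $\mathcal X_i$.*
2. *(Joint decoding.) If $p\ge|\mathcal A|m-n$ and every $\mathcal X_i$ is free of all links into $\mathrm{RX}_j$, then $\mathbf y_j$ and the checks determine every $\mathbf x_i$.*
3. *(Private decoding.) Suppose that $j\in\mathcal A$, that $p\ge m$, that every $\mathcal X_i$ is free of $(j,j)$, and that $\mathcal X_i\supseteq\mathcal Z_{j,i}$ for $i\ne j$. Then $\mathbf y_j$ and the checks determine $\mathbf x_j$.*

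*Proof:* It suffices to show, over $\mathbb F$, that the wanted quantities vanish whenever the given ones do. In rule 1, $\mathbf y_j=\mathbf 0$ gives $\mathbf x_i\in\mathcal Z_{j,i}\subseteq\mathcal X_i$. For the other two rules, assume $\mathbf y_j=\mathbf 0$ and $\mathbf x_i\in\mathcal X_i$ for all $i$.

In rule 2, $\sum_i\dim\mathcal X_i\le n$. Repeated use of Lemma 1 gives $\dim\sum_i\mathbf G_{j,i}\mathcal X_i=\sum_i\dim\mathcal X_i$, so every $\mathbf x_i$ is zero.

In rule 3, put $\mathcal Y=\sum_{i\ne j}\mathbf G_{j,i}\mathcal X_i$. The solutions of (1) for $k=j$ lie in $\prod_{i\ne j}\mathcal X_i$, and they form a space of dimension at least $(|\mathcal A|-1)m-n$. By rank–nullity,

$$
\dim\mathcal Y\le n-\sum_{i\ne j}\operatorname{codim}\mathcal X_i\le n-\dim\mathcal X_j .
$$

Lemma 1 for the link $(j,j)$ now shows that $\mathbf G_{j,j}\mathbf x_j\in\mathcal Y$ forces $\mathbf x_j=\mathbf 0$. ∎

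In the schemes below, the checks of one phase are the symbols of the next. Receivers decode the phases in reverse order.

## V. RIA Scheme ($M<N$)

### A. Interference sensing phase

Let $L\ge2$ users send data in one round of load $r\le\rho_A(L)$. This inequality is equivalent to $(L-1)m-n\le m/L$. By (2), the sum of $\mathcal Z_{k,i}$ over the other $L-1$ users $k$ has codimension at least $m/L$. Enlarge it to a subspace $\mathcal X_i$ of codimension exactly $m/L$.

These subspaces involve no direct link and have $m$ checks in total. By rule 3, each of the $L$ receivers decodes its data once it has all the checks.

### B. Delivery phase

Send the checks in one round of load $1/L\le\rho$, which costs $m$. Every receiver decodes them by rule 2 with $p=0$. Thus

$$
\kappa=\frac{n+m}{Lm}=\frac{r+1}{Lr},
$$

which proves Theorem 3(a).

## VI. Pair Schemes ($M\ge N$)

### A. Delivery of order-2 symbols

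An *order-2 symbol* for the ordered pair $(i,j)$, $i\ne j$, is held by $\mathrm{TX}_i$ and wanted by both $\mathrm{RX}_i$ and $\mathrm{RX}_j$.

**Lemma 3.** *Consider $L\ge3$ users, with equally many order-2 symbols for each ordered pair. Let $a\in\{1,2\}$, and let $s\le\rho$ be rational with*

$$
0\le\Big(L-2+\frac1a\Big)(as-1)\le s. \tag{3}
$$

*Then the symbols can be delivered in two phases, at a cost per symbol of*

$$
\kappa_2=\frac2L+\frac{L-2}{Las}.
$$

*Proof:* Send the symbols of each pair $\{i,j\}$ at load $s$. The two transmitters use separate rounds if $a=1$ and a common round if $a=2$. Put $z=am-n\ge0$.

For each active transmitter $l$, sum $\mathcal Z_{k,l}$ over the $L-2$ users $k\notin\{i,j\}$. By (2) and (3), the sum has dimension at most $(L-2)z\le m-z/a$. Enlarge it to codimension $q=z/a$. By rule 2, the $z$ checks of the round let $\mathrm{RX}_i$ and $\mathrm{RX}_j$ decode that round. By rule 1, the other $L-2$ receivers already know these checks.

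Each transmitter now holds $(L-1)q$ checks. All $L$ transmitters send them in one round of load $1/2\le s$, which has $2(L-1)q$ observations. A receiver lacks the $(L-1)q$ checks of its own transmitter and $q$ checks of each other transmitter, so $2(L-1)q$ in total. It decodes them by rule 2, applied to the coordinate subspaces of the missing checks.

This last round costs $2/L$ per check. Hence $\kappa_2=(n+2z/L)/(am)$, which is the stated value. ∎

### B. Three-phase scheme

Take $L\ge3$ users and $1\le r\le\frac{L-1}{L-2}$. Since $r\le2=\rho_A(2)$, each pair of users can run the round of Section V-A at load $r$. This round carries $2m$ data symbols at cost $n$, and it leaves $m/2$ order-2 symbols at each of its two transmitters.

Deliver these by Lemma 3 with $a=1$ and $s=r$. Condition (3) is exactly the assumed range of $r$. Therefore

$$
\kappa=\frac{n+m\kappa_2}{2m}=\frac1{2r}+\frac1L+\frac{L-2}{2Lr}=\frac{r+L-1}{Lr},
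$$

which proves Theorem 3(b).

### C. Two-phase scheme

Let $m=\min(M,KN)=rN$. Each transmitter uses $K-1$ slots alone, sending $m$ new symbols on $m$ antennas in each slot. A square Gaussian matrix is almost surely invertible. So for each slot, the intended receiver needs any $m-N$ of the $(K-1)N$ outputs of the other receivers. Rotate this choice cyclically over the $K-1$ slots, so that $m-N$ outputs in total are taken from each other receiver.

Next, each pair of transmitters resends the outputs that each one caused at the other's receiver. They transmit simultaneously, $N$ outputs each per slot on $N$ antennas. A receiver subtracts the part it has overheard and inverts an $N\times N$ Gaussian matrix. This costs $1/2$ per output, so

$$
\kappa=\frac{N+(m-N)/2}{m}=\frac{r+1}{2r},
$$

which proves Theorem 3(c).

## VII. 3-user PSR Scheme ($M\approx N$)

### A. Interference sensing phase

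Let three users send data in one round of load $r\in[3/4,4/5]$. By (2), $\dim\mathcal Z_{k,i}\le2m-n\le3m/4$. Enlarge each of these six subspaces to a subspace $\mathcal X_{k,i}$ of codimension $m/4$, and treat its checks as order-2 symbols for $(i,k)$.

After their delivery, $\mathrm{RX}_1$ has the checks of $\mathcal X_{1,2}$ on $\mathbf x_2$, of $\mathcal X_{1,3}$ on $\mathbf x_3$, and of $\mathcal X_{2,1}\cap\mathcal X_{3,1}$ on $\mathbf x_1$. Rule 3 applies with $p=m$ if this intersection has codimension $m/2$, that is, if $\mathcal X_{2,1}+\mathcal X_{3,1}=\mathbb F^m$.

The subspaces $\mathcal X_{3,1}$ and $\mathbf G_{2,3}\mathbb F^m$ are symmetric and free of $(2,1)$. Their dimensions add up to $7m/4\ge n$, so Lemma 1 gives

$$
\mathbf G_{2,1}\mathcal X_{3,1}+\mathbf G_{2,3}\mathbb F^m=\mathbb F^n .
$$

Taking preimages under $\mathbf G_{2,1}$ yields $\mathcal X_{3,1}+\mathcal Z_{2,1}=\mathbb F^m$. This suffices because $\mathcal Z_{2,1}\subseteq\mathcal X_{2,1}$. The other two receivers decode in the same way.

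### B. Delivery phases

Apply Lemma 3 with $L=3$, $a=2$ and $s=3/4$. Condition (3) holds, and $\kappa_2=8/9$. There are $3m/2$ order-2 symbols, so

$$
\kappa=\frac{n+\frac{3m}2\cdot\frac89}{3m}=\frac{4r+3}{9r}.
$$

This proves Theorem 3(d) and completes the proofs of Theorems 1 and 2.

## VIII. Conclusion

The inner bound of [6] follows from one rank lemma, three decoding rules and four cost computations, with finite block lengths and at most three phases. The lemma depends on the channel coefficients of different slots being separate variables. It would be useful to find an equally short argument for constant channels, where asymmetric complex signaling enters [6, Section VIII].
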